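# A one-page proof of the characterization of hyperbolic affine iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkins, Barnsley, Vince and Wilson proved that five conditions on an affine iterated function system are equivalent: being hyperbolic, being point-fibred, having an attractor, being topologically contractive, and being non-antipodal. We give a self-contained proof in three short steps, using only compactness and the equivalence of norms on $\mathbb R^m$. Their answer to Kameyama's question follows in a few more lines.

## 1. The theorem

Let $\mathcal F=(\mathbb R^m;f_1,\dots,f_N)$ be an affine iterated function system (IFS), and let $L_i$ be the linear part of $f_i$. Put $\mathcal F(B)=\bigcup_i f_i(B)$. We write $|\cdot|$ for the Euclidean norm and for its operator norm.

Let $\Omega=\{1,\dots,N\}^{\mathbb N}$, a compact space in the product topology. For $\sigma\in\Omega$, let $\sigma|k$ be the word $\sigma_1\cdots\sigma_k$. For a word $w=i_1\cdots i_k$ of length $\ell(w)=k$, put
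$$f_w=f_{i_1}\circ\cdots\circ f_{i_k},\qquad L_w=L_{i_1}\cdots L_{i_k}.$$
The empty word gives the identity. A *coding map* is a continuous map $\pi:\Omega\to\mathbb R^m$ with $\pi(i\sigma)=f_i(\pi(\sigma))$ for all $i$ and $\sigma$.

A *convex body* is a compact convex set $K$ with nonempty interior. A pair $(p,q)$ of points of $K$ is *antipodal* if $p$ and $q$ lie on distinct parallel supporting hyperplanes. In other words, for some $u\ne0$, the point $p$ maximizes and the point $q$ minimizes $\langle u,\cdot\rangle$ on $K$.

**Theorem A** ([1, Theorem 1.1]). *The following are equivalent.*

1. *$\mathcal F$ is **hyperbolic**: all the $f_i$ are contractions for some metric that is Lipschitz equivalent to the Euclidean one.*
2. *$\mathcal F$ is **point-fibred**: for each $\sigma\in\Omega$ the limit $\pi(\sigma)=\lim_k f_{\sigma|k}(x)$ exists and is independent of $x$, and $\pi$ is a coding map.*
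3. *$\mathcal F$ has an **attractor**: a nonempty compact set $A$ with $\mathcal F(A)=A$ such that $\mathcal F^k(B)\to A$ in the Hausdorff metric for every nonempty compact $B$.*
4. *$\mathcal F$ is **topologically contractive**: $\mathcal F(K)\subset\operatorname{int}K$ for some convex body $K$.*
5. *$\mathcal F$ is **non-antipodal**: for some convex body $K$, we have $\mathcal F(K)\subset K$ and no $f_i$ maps an antipodal pair of $K$ to an antipodal pair of $K$.*

**Theorem B** ([1, Theorem 1.2]). *If $\mathcal F$ has a coding map $\pi$, then $\mathcal F$ is hyperbolic on the affine hull of $\pi(\Omega)$. In particular, it is hyperbolic on $\mathbb R^m$ if $\pi(\Omega)$ has nonempty interior.*

Theorem B answers the affine case of a question of Kameyama [10].

We use two auxiliary conditions on the linear parts.

- **(Z)** $L_{\sigma|k}\to0$ for each $\sigma\in\Omega$. No rate and no uniformity in $\sigma$ is required.
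- **(N)** There are a norm $\|\cdot\|$ and a number $s\in(0,1)$ with $\|L_ix\|\le s\|x\|$ for all $i$ and $x$.

## 2. Earlier proofs, and what is new

### Earlier work

The proof in [1] runs around the cycle $(1)\Rightarrow\cdots\Rightarrow(5)\Rightarrow(1)$. It has three substantial parts.

- The implication $(2)\Rightarrow(3)$ uses a uniform convergence lemma.
- The implication $(3)\Rightarrow(4)$ uses a Minkowski sum of difference bodies of convex hulls of iterates.
- The implication $(5)\Rightarrow(1)$ identifies antipodal pairs with the endpoints of chords that are longest in their direction. This is proved using the degree of a map of spheres and approximation by strictly convex bodies.

Barnsley and Vince [3] treat compact families of maps and show that (1), (3) and (4) are equivalent to the joint spectral radius being less than 1. They keep the Minkowski sum and do not treat (2) or (5). Miculescu and Mihail [11] give a version for infinite families on normed spaces; I have not had access to its proofs.

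The simplest complete proof I can assemble from the literature improves on [1] in two ways.

First, (Z) is known to be equivalent to (N). Daubechies and Lagarias [5] and Berger and Wang [4] show that (Z) holds exactly when the joint spectral radius is less than 1, and Rota and Strang [13] supply the norm. The usual argument has three stages:

- find finitely many contracting words by compactness;
- cut an arbitrary word into such words and a remainder, to obtain an exponential bound on all products;
- use that bound to define a norm.

Second, the description of antipodal pairs by longest chords belongs to the classical theory of affine diameters [8, 14]. It can be proved without degree theory, by applying the supporting hyperplane theorem to $K-K$.

### What is new

The contribution is the proof of Theorems A and B. Its plan is
$$(1),\ (2),\ (3),\ (5)\ \text{each imply (Z)},\qquad \text{(Z)}\Rightarrow\text{(N)}\Rightarrow(1),(2),(3),(4),\qquad (4)\Rightarrow(5).$$
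It removes the following work from the arguments above.

| Task | Earlier arguments | This proof |
|---|---|---|
| Using (5) | Longest chords, the Minkowski functional of $K-K$, and either degree theory or the supporting hyperplane theorem | One inequality between widths, (3.2) |
| Using (3) | Minkowski sums of convex hulls of iterates | The two-point set $\{0,x\}$ and scaling |
| From (Z) to a norm | Compactness, factorization of long words, an exponential bound, then a norm | Compactness, then the finite maximum (3.3) |

The proof also settles a small point in [1]. The proof of Lemma 4.2 in the arXiv version takes convergence uniform in $\sigma$ from the definition of point-fibred, although that definition gives convergence only for each fixed $\sigma$. We use only the pointwise hypothesis.

### Sources of ideas

Stopping a tree of matrix products when the product becomes small is a familiar way to bound the joint spectral radius [5, 7, 12]. The norm (3.3) is the Rota–Strang construction restricted to such a tree. It can also be read as a maximum-type Lyapunov function in the framework of [2]. Support functions were applied to affine IFSs in [6]. Step 3 below is Hutchinson's classical argument [9], included so that no result about IFSs has to be quoted.

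## 3. Proof of Theorem A

Antipodal pairs consist of boundary points, so $(4)\Rightarrow(5)$. The three steps below complete the proof.

### Step 1. Each of (1), (2), (3), (5) implies (Z)

Fix $\sigma$. In finite dimension it is enough to show that $L_{\sigma|k}x\to0$ for each $x$. Note that
$$L_{\sigma|k}\,x=f_{\sigma|k}(x)-f_{\sigma|k}(0).\tag{3.1}$$

**Assume (1)**, with metric $d$ and largest contraction ratio $s<1$. Then $d(f_{\sigma|k}(x),f_{\sigma|k}(0))\le s^kd(x,0)$, so (3.1) tends to $0$ by Lipschitz equivalence.

**Assume (2).** The two terms on the right of (3.1) have the same limit.

**Assume (3).** Both terms lie in $\mathcal F^k(\{0,x\})$, and these sets converge to $A$. Hence $\limsup_k|L_{\sigma|k}x|\le\operatorname{diam}A$ for every $x$. Replacing $x$ by $tx$ and letting $t\to\infty$ shows that this upper limit is $0$.

**Assume (5).** The width function
$$b(u)=\max_{p,q\in K}\langle u,p-q\rangle$$
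is a norm, because $K$ is compact and lies in no hyperplane. By definition, a pair in $K$ is antipodal exactly when it attains this maximum for some $u\neq0$.

We claim that $b(L_i^{\mathsf T}u)<b(u)$ for all $i$ and all $u\ne0$. This is clear if $L_i^{\mathsf T}u=0$. Otherwise take a pair $(p,q)$ attaining $b(L_i^{\mathsf T}u)$. It is antipodal, so $(f_i(p),f_i(q))$ is a pair in $K$ that is not antipodal. Therefore
$$b(L_i^{\mathsf T}u)=\langle u,\,f_i(p)-f_i(q)\rangle<b(u).\tag{3.2}$$
By compactness, $s=\max\{b(L_i^{\mathsf T}u): b(u)=1,\ 1\le i\le N\}$ is less than $1$. Thus $b(L_{\sigma|k}^{\mathsf T}u)\le s^kb(u)$ for all $u$. So $L_{\sigma|k}^{\mathsf T}\to0$, which gives (Z).

### Step 2. (Z) implies (N)

Call a word $w$ *live* if $|L_v|\ge\frac12$ for every nonempty prefix $v$ of $w$, including $w$ itself. The empty word is live.

The sets $\{\sigma\in\Omega:\sigma|k\text{ is live}\}$ are closed and decrease with $k$. By (Z) their intersection is empty, so by compactness one of them is empty. Hence there is an $n\ge1$ such that every live word has length less than $n$. Put $\lambda=2^{1/n}$ and
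$$\|x\|=\max_{w\text{ live}}\ \lambda^{\ell(w)}\,|L_wx|.\tag{3.3}$$
This is a maximum of seminorms, and the empty word gives $\|x\|\ge|x|$. So it is a norm. For each $i$,
$$\lambda\,\|L_ix\|=\max_{w\text{ live}}\ \lambda^{\ell(wi)}\,|L_{wi}\,x|.$$
If $wi$ is live, its term is at most $\|x\|$ by (3.3). If it is not, then $|L_{wi}|<\frac12$ because $w$ is live, and its term is at most $\lambda^n\cdot\frac12|x|=|x|\le\|x\|$. So (N) holds with $s=1/\lambda$.

### Step 3. (N) implies (1), (2), (3) and (4)

All norms on $\mathbb R^m$ are equivalent, so the metric $\|x-y\|$ gives **(1)**. For the same reason we may measure all distances in this step with $\|\cdot\|$.

Take any $R>\max_i\|f_i(0)\|/(1-s)$, and let $K_R$ be the convex body $\{x:\|x\|\le R\}$. For $x\in K_R$ we have $\|f_i(x)\|\le sR+\|f_i(0)\|<R$. This gives **(4)**.

For each $\sigma$, the compact sets $f_{\sigma|k}(K_R)$ therefore decrease with $k$, and their diameters are at most $2Rs^k$. So they meet in a single point $\pi(\sigma)$. This point does not depend on $R$, since the sets increase with $R$. Thus
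$$\|f_{\sigma|k}(x)-\pi(\sigma)\|\le 2Rs^k\qquad(\sigma\in\Omega,\ x\in K_R).\tag{3.4}$$
As $R$ can be arbitrarily large, $f_{\sigma|k}(x)\to\pi(\sigma)$ for every $x$. The map $\pi$ is continuous, being the uniform limit of the continuous maps $\sigma\mapsto f_{\sigma|k}(0)$. Also $\pi(i\sigma)=\lim_k f_i(f_{\sigma|k}(0))=f_i(\pi(\sigma))$. This gives **(2)**.

It follows that $A=\pi(\Omega)$ is nonempty and compact, and that $\mathcal F(A)=A$. A nonempty compact set $B$ lies in some $K_R$, and
$$\mathcal F^k(B)=\{f_{\sigma|k}(x):\sigma\in\Omega,\ x\in B\}.$$
By (3.4), this set is within Hausdorff distance $2Rs^k$ of $A$. This gives **(3)**. ∎

## 4. Proof of Theorem B

Let $A=\pi(\Omega)$ and let $E$ be its affine hull. Since $f_i(A)\subset A$, we have $f_i(E)\subset E$. Move the origin to a point $\pi(\tau_0)$ of $A$. Then $E$ is the linear span of $A$, and $\mathcal F$ restricts to an affine IFS on the vector space $E$.

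Let $x=\pi(\tau)\in A$ and $\sigma\in\Omega$. The concatenations $(\sigma|k)\tau$ and $(\sigma|k)\tau_0$ both tend to $\sigma$. By (3.1) and the continuity of $\pi$,
$$L_{\sigma|k}\,x=\pi\big((\sigma|k)\tau\big)-\pi\big((\sigma|k)\tau_0\big)\longrightarrow 0 .$$
Since $A$ spans $E$, the restricted system satisfies (Z). By Step 2, its maps are contractions for a norm on $E$. ∎

## 5. What else the proof gives

**Weaker hypotheses.** Step 1 uses only part of each condition. Hence each of the following is also equivalent to (1)–(5).

- For all $\sigma$ and $x$, we have $f_{\sigma|k}(x)-f_{\sigma|k}(0)\to0$. Neither the existence nor the continuity of $\pi$ need be assumed.
- There is a constant $C$ with $\limsup_k\operatorname{diam}\mathcal F^k(\{0,x\})\le C$ for all $x$.
- Condition (5) holds for some compact set $K$ that lies in no hyperplane. The set need not be convex or have interior.

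**The meaning of non-antipodality.** An affine map $f$ with $f(K)\subset K$ and linear part $L$ is non-antipodal with respect to $K$ if and only if $f(K)$ is strictly narrower than $K$ in every direction. Indeed, the width function of $f(K)$ is $u\mapsto b(L^{\mathsf T}u)$, so (3.2) gives one implication. Conversely, if all widths decrease strictly, then
$$\langle u,f(p)-f(q)\rangle\le b(L^{\mathsf T}u)<b(u)\qquad(p,q\in K,\ u\ne0),$$
so $f(K)$ contains no antipodal pair of $K$ at all.

**Compact families.** Replace $\{1,\dots,N\}$ by any nonempty compact set $I$ of affine maps, put $\Omega=I^{\mathbb N}$, and require a common contraction ratio in (1). Then $\Omega$ is still compact, and $\sigma\mapsto f_{\sigma|k}$ is still continuous. Each maximum in Section 3 is the maximum of a continuous function on a compact set. So Sections 3 and 4 apply unchanged, and Theorems A and B hold for compact families. This adds conditions (2) and (5) to the equivalences in [3].

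## References

1. R. Atkins, M. F. Barnsley, A. Vince, D. C. Wilson, *A characterization of hyperbolic affine iterated function systems*, Topology Proc. 36 (2010), 189–211; arXiv:0908.1416. Numbering refers to the arXiv version.
2. A. A. Ahmadi, R. M. Jungers, P. A. Parrilo, M. Roozbehani, *Joint spectral radius and path-complete graph Lyapunov functions*, SIAM J. Control Optim. 52 (2014), 687–717; arXiv:1111.3427.
3. M. F. Barnsley, A. Vince, *The eigenvalue problem for linear and affine iterated function systems*, Linear Algebra Appl. 435 (2011), 3124–3138; arXiv:1004.5040.
4. M. A. Berger, Y. Wang, *Bounded semigroups of matrices*, Linear Algebra Appl. 166 (1992), 21–27.
5. I. Daubechies, J. C. Lagarias, *Sets of matrices all infinite products of which converge*, Linear Algebra Appl. 161 (1992), 227–263.
6. J. Duda, *Analysis of the convex hull of the attractor of an IFS*, arXiv:0710.3863.
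7. G. Gripenberg, *Computing the joint spectral radius*, Linear Algebra Appl. 234 (1996), 43–60.
8. P. C. Hammer, *Diameters of convex bodies*, Proc. Amer. Math. Soc. 5 (1954), 304–306.
9. J. E. Hutchinson, *Fractals and self similarity*, Indiana Univ. Math. J. 30 (1981), 713–747.
10. A. Kameyama, *Distances on topological self-similar sets*, Proc. Sympos. Pure Math. 72, Part 1 (2004), 117–129.
11. R. Miculescu, A. Mihail, *Alternative characterization of hyperbolic affine infinite iterated function systems*, J. Math. Anal. Appl. 407 (2013), 56–68.
12. C. Möller, U. Reif, *A tree-based approach to joint spectral radius determination*, Linear Algebra Appl. 463 (2014), 154–170.
13. G.-C. Rota, G. Strang, *A note on the joint spectral radius*, Indag. Math. 22 (1960), 379–381.
14. V. Soltan, *Affine diameters of convex bodies—a survey*, Expo. Math. 23 (2005), 47–63.
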